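\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Lattice surfaces with commensurable Veech groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice is the Veech group of only finitely many unit-area translation surfaces in a given stratum. We prove that for non-arithmetic lattices this number is bounded by a constant depending only on the stratum, even if one counts all surfaces whose Veech groups are commensurable with the lattice. With finitely many exceptions, two such surfaces deform together linearly inside orbit closures of rank two. It follows that all but finitely many non-arithmetic Veech groups in $\cH(2)$ are maximal and determine their surfaces. In $\cH(4)$, by contrast, infinitely many are shared by two primitive surfaces.

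We also obtain a finiteness result across all genera: a lattice with one cusp is the Veech group of only finitely many unit-area surfaces whose singularities have distinct orders. For an odd Hecke group there is exactly one such surface.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The group $G=\SL_2\R$ acts on the set $\cH_1$ of unit-area translation surfaces in a stratum $\cH$, and the stabilizer $\SL(X)$ of a surface $X$ is its Veech group. Two basic questions concern the passage from the group back to the surface: which Fuchsian groups occur (\cite{HMSZ}), and how much of $X$ does $\SL(X)$ remember? Most of what is known concerns \textit{lattice surfaces}, for which $\SL(X)$ is a lattice and the orbit $GX$ is closed. Triangle groups are treated in \cite{Ve}, \cite{BM} and \cite{Ho}, and subgroups of $\SL_2\Z$ in \cite{EM}. Infinite families of non-arithmetic examples in a fixed stratum are constructed in \cite{Mc1} and \cite{Mc2}, among other places.

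On the second question, Smillie and Weiss proved that only finitely many surfaces in $\cH_1$ have a given lattice as Veech group (\cite{SW}; see also \cite{Mc3}). Sanderson gave another proof, together with an algorithm which constructs these surfaces (\cite{Sa}). The bounds in these arguments depend on the lattice, and they deteriorate on passing to subgroups of finite index. They therefore do not show that a commensurability class contains only finitely many Veech groups from $\cH$.

We call two lattices \textit{commensurable} if their intersection has finite index in both. Our main result is the following.

\begin{thm}\label{uniform}
For every stratum $\cH$ there is a constant $C$ with the following property. For every non-arithmetic lattice $\Gamma\le\SL_2\R$, at most $C$ surfaces in $\cH_1$ have Veech group commensurable with $\Gamma$.
\end{thm}

Arithmetic lattices must be excluded, since every stratum contains infinitely many square-tiled surfaces and their Veech groups are all commensurable.

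\begin{cor}\label{index}
Every non-arithmetic lattice Veech group in $\cH$ has index at most $C$ in its commensurator. For each $v>0$, only finitely many closed orbits in $\cH_1$ have Veech group commensurable with a non-arithmetic lattice of covolume at most $v$. In particular, only finitely many have Veech group commensurable with a non-arithmetic triangle group.
\end{cor}

Isolated coincidences between Veech groups are known. For instance, the regular $12$-gon and the surface built from the $E_6$ diagram both give groups commensurable with $\Delta(2,12,\infty)$ (\cite{Le}, \cite{Mc2}). We show that coincidences which recur infinitely often have a single cause. Say that $X$ and $Y$ \textit{deform together} if they lie in orbit closures of rank two and dimension four, neighborhoods in which are identified by a linear symplectic map that takes $X$ to $Y$ and respects Hodge structures (Definition \ref{together}).

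\begin{thm}\label{structure}
Let $\cH$ and $\cH'$ be strata. Up to the diagonal action of $\SL_2\R$, all but finitely many pairs $(X,Y)\in\cH_1\times\cH_1'$ whose Veech groups are commensurable non-arithmetic lattices deform together.
\end{thm}

The first two infinite families of primitive lattice surfaces turn out to behave in opposite ways.

\begin{thm}\label{examples}
\begin{enumerate}
\item[(a)] Outside finitely many orbits, a non-arithmetic lattice surface $X\in\cH_1(2)$ is the only surface in $\cH_1(2)$ whose Veech group is commensurable with $\SL(X)$. In particular, $\SL(X)$ is its own commensurator, and so is a maximal Fuchsian group.
\item[(b)] Outside finitely many orbits, a non-arithmetic lattice surface $X$ in the Prym locus of $\cH_1(4)$ has exactly the same Veech group as a second primitive surface $X^\vee\ne X$ in that locus.
\end{enumerate}
\end{thm}

The regular octagon is one of the exceptions in (a). Commensurators of genus two Veech groups arise in the study of twisted Teichm\"uller curves in \cite{We}.

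The proof of Theorem \ref{uniform} starts from the theorem of Eskin, Filip and Wright that all but finitely many non-arithmetic closed orbits lie in finitely many orbit closures of rank two (\cite{EFW}). On each of these we consider a real analytic function $h$, the squared norm of Forni's second fundamental form (\cite{Fo}) on a plane transverse to the tautological one. On a closed orbit, $h$ measures the derivative of M\"oller's modular embedding (\cite{Mo}, \cite{MZ}). We show that
\begin{enumerate}
\item[(i)] the restriction of $h$ to a non-arithmetic closed orbit depends only on the commensurability class of the Veech group (Proposition \ref{same}),
\item[(ii)] the $G$-translates of $h$ separate the points of some open set (Proposition \ref{regular}), and
\item[(iii)] by equidistribution (\cite{EMM}), all but finitely many closed orbits spend a definite proportion of their measure in this set, which leaves room for only boundedly many surfaces in one commensurability class.
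\end{enumerate}

Sanderson also asks for obstructions that are valid across strata, and proves that the square torus is the only surface in a minimal stratum with Veech group $\SL_2\Z$ (Theorem 1.3 of \cite{Sa}). The finiteness in this statement holds for every lattice with one cusp, arithmetic or not. In the next theorem one marked point, of order zero, is allowed.

\begin{thm}\label{onecusp}
Let $\Gamma$ be a lattice with one cusp. Among the unit-area translation surfaces of all genera whose singularities have pairwise distinct orders, only finitely many have Veech group containing $\Gamma$, and their genus is bounded explicitly in terms of $\Gamma$. If $\Gamma$ is the Hecke group $\Delta(2,q,\infty)$ with $q$ odd, then there is exactly one, and it is affinely equivalent to the double regular $q$-gon.
\end{thm}

We do not settle the general problem across all strata. In particular, we do not know whether the number of \textit{primitive} surfaces in Theorem \ref{uniform} can be bounded independently of the genus. Our proof also gives no value for $C$.

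The paper is organized as follows. Section \ref{background} collects the results that we quote. Section \ref{function} introduces $h$ and proves (i) and (ii). Theorems \ref{uniform} and \ref{structure} are proven in \S\ref{finiteness}, and Theorem \ref{examples} in \S\ref{two}. The proof of Theorem \ref{onecusp}, in \S\ref{cusp}, is independent of the rest.

\section{Background}\label{background}

\subsection{Translation surfaces and Veech groups}\label{veech}

We write $X$ for a closed, connected translation surface, $\omega$ for its one-form and $\Sigma$ for its singular set. There are no marked points until \S\ref{cusp}. The surface is \textit{primitive} if it is not a translation cover of a surface of lower genus.

Write $[\omega]=\alpha+i\beta$ with $\alpha,\beta\in H^1(X,\R)$, so that the intersection number $\langle\alpha,\beta\rangle$ is the area. The \textit{tautological plane} $P_X$ is the span of $\alpha$ and $\beta$. An affine automorphism acts on $P_X$ by its derivative.

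Suppose that $\SL(X)$ is a lattice. We use the following standard facts (\cite{GJ}, \cite{KS}, \cite{Mc1}, \cite{Mo}). The trace field $K$ of $\SL(X)$ is generated by the trace of any one hyperbolic element, and $K=\Q$ if and only if $\SL(X)$ is arithmetic. The plane $P_X$ is defined over $K$, and its $[K:\Q]$ Galois conjugates are symplectic and pairwise orthogonal.

By a \textit{non-arithmetic orbit} we mean a closed $G$-orbit whose Veech group is a non-arithmetic lattice. By a theorem of Margulis (\cite{Ma}, Chapter IX), the commensurator of such a lattice is again a lattice. It contains every lattice in the commensurability class.

\subsection{Affine invariant submanifolds}

Relative periods give local coordinates on $\cH$ with values in $H^1(X,\Sigma;\C)$, up to finite groups. Local arguments are made on the finite cover of $\cH$ given by a basis of $H^1(X,\Z/3)$, which is a manifold with a $G$-action.

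Every $\GL_2^+\R$-orbit closure $\cM$ is an \textit{affine invariant submanifold}: a connected immersed submanifold, locally defined by real linear equations in period coordinates (\cite{EMi}, \cite{EMM}). Its unit-area locus $\cM_1$ carries an ergodic $G$-invariant probability measure $\mu_\cM$ in the Lebesgue class. We denote by $\cM_1^\circ$ the open, invariant, conull subset of $\cM_1$ on which $\cM$ does not cross itself. The image of the tangent space of $\cM$ in absolute cohomology is symplectic (\cite{AEM}) and is compatible with the Hodge decomposition (\cite{Fi}). Half its dimension is the \textit{rank} of $\cM$.

\begin{thm}[special case of \cite{EFW}, Theorem 1.5]\label{efw}
In each stratum, all but finitely many non-arithmetic orbits lie in a finite union of affine invariant submanifolds which have rank two and complex dimension four and are defined over $\Q$.
\end{thm}

\begin{thm}[\cite{EMM}, Theorem 2.3]\label{emm}
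Every sequence of affine invariant submanifolds of a stratum has a subsequence whose measures converge weakly to $\mu_{\mathcal N}$, where $\mathcal N$ is an affine invariant submanifold containing every term of the subsequence.
\end{thm}

\begin{defn}
A \textit{host} is an affine invariant submanifold of rank two and complex dimension four, defined over $\Q$, which contains infinitely many non-arithmetic orbits.
\end{defn}

The tangent space of a host injects into absolute cohomology. Its image is $U\otimes\C$ for a flat, rational, symplectic subspace $U\subset H^1(X,\R)$ of dimension four. Thus $(\alpha,\beta)\in U\times U$ are local coordinates on $\cM$, and $\cM_1$ is given by $\langle\alpha,\beta\rangle=1$.

\begin{lem}\label{equi}
Every sequence of distinct closed orbits in a host $\cM$ equidistributes in $\cM_1$. In particular, a proper closed subset of $\cM_1$ contains only finitely many closed orbits.
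\end{lem}
\begin{proof}
A submanifold $\mathcal N\subset\cM$ given by Theorem \ref{emm} has dimension greater than two. Its tangent space injects into absolute cohomology with symplectic image, so its dimension is even. Hence $\mathcal N=\cM$.
\end{proof}

\section{A function determined by the commensurability class}\label{function}

\subsection{The second period map}

Fix a host $\cM$ and $X\in\cM_1^\circ$. Let $V_X$ be the symplectic complement of $P_X$ in $U$. The holomorphic classes in $U\otimes\C$ form a plane containing $[\omega]$. Those orthogonal to $[\bar\omega]$ form a line
\[L_X=(V_X\otimes\C)\cap H^{1,0}(X).\]
For $\tau$ in the upper half-plane $\HH$, let $X_\tau$ be the marked surface in the $\GL_2^+\R$-orbit of $X$ with class $\alpha+\tau\beta$. The plane $V_{X_\tau}=V_X$ does not depend on $\tau$, and $L_{X_\tau}$ varies holomorphically. Given a symplectic basis $e_1,e_2$ of $V_X$, we may therefore write
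\[L_{X_\tau}=\C\,(e_1+f_X(\tau)e_2)\]
with $f_X:\HH\to\HH$ holomorphic. A change of basis composes $f_X$ with an isometry of $\HH$.

\begin{defn}
Let $h(X)=|f_X'(i)|^2/(\im f_X(i))^2$, and let $\Phi(X)$ be the function $g\mapsto h(gX)$ on $G$.
\end{defn}

The function $h$ is real analytic on $\cM_1^\circ$. For $g=(\begin{smallmatrix}a&b\\c&d\end{smallmatrix})$ set $g*\tau=(d\tau+b)/(c\tau+a)$. Then $gX$ is a complex multiple of $X_{g*i}$, so $h(gX)$ is the squared hyperbolic norm of the derivative of $f_X$ at $g*i$.

Now suppose that $GX$ is a non-arithmetic orbit. Since $U$ is rational, it contains all Galois conjugates of $P_X$. Hence the trace field is quadratic, and $V_X=P_X^\sigma$, where $\sigma$ is its non-trivial automorphism. An affine automorphism with derivative $\gamma$ acts on $V_X$ by a matrix $\rho_X(\gamma)\in\SL_2\R$. The representation $\rho_X$ is isomorphic to the Galois conjugate of the action on $P_X$. Thus it is faithful with Zariski dense image, and
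\begin{equation}\label{equiv}
\tr\rho_X(\gamma)=\sigma(\tr\gamma),\qquad f_X(\gamma*\tau)=\rho_X(\gamma)*f_X(\tau).
\end{equation}

\begin{lem}\label{basic}
Let $GX\subset\cM_1^\circ$ be a non-arithmetic orbit.
\begin{enumerate}
\item[(i)] Let $T\in\SL(X)$ be a non-trivial unipotent element. Choose M\"obius coordinates on the two copies of $\HH$ in which $T$ acts by $\tau\mapsto\tau+1$ (replacing $T$ by $T^{-1}$ if necessary) and $\rho_X(T)$ acts by translation by $b\ne0$. Then $b>0$, and $f_X(\tau)-b\tau$ is a holomorphic function of $e^{2\pi i\tau}$ on the unit disk.
\item[(ii)] The function $h$ is not constant on $GX$.
\item[(iii)] For each $\Gamma'\le\SL(X)$ of finite index, the group $\{(\gamma,\rho_X(\gamma))\ |\ \gamma\in\Gamma'\}$ is Zariski dense in $\SL_2\times\SL_2$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $\exp(2\pi if_X/|b|)$ is a bounded, nowhere vanishing holomorphic function of $e^{2\pi i\tau}$ on the punctured disk, with winding number $b/|b|$ about the puncture. It extends holomorphically, so $b>0$ and it has a simple zero at the origin. This proves (i).

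By (i), the hyperbolic norm of the derivative of $f_X$ tends to one at a cusp. If it were constant, then $f_X$ would be a M\"obius map by the Schwarz--Pick lemma. If the group in (iii) were not Zariski dense, then by Goursat's lemma its two projections would be conjugate in $\mathrm{PSL}_2\C$. In either case $\sigma(\tr\gamma)=\pm\tr\gamma$ for a hyperbolic element $\gamma$. Then $\tr(\gamma^2)$ is rational, which is impossible because it generates the trace field.
\end{proof}

The next statement is the uniqueness of modular embeddings. We include the short proof.

\begin{prop}\label{same}
Let $\cM$ and $\cM'$ be hosts, and let $X\in\cM_1^\circ$ and $Y\in(\cM_1')^\circ$ have commensurable non-arithmetic lattice Veech groups. Then there are symplectic bases of $V_X$ and $V_Y$ in which $\rho_X=\rho_Y$ on $\SL(X)\cap\SL(Y)$ and $f_X=f_Y$. In particular, $\Phi(gX)=\Phi(gY)$ for every $g\in G$.
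\end{prop}
\begin{proof}
The lattice $\Gamma'=\SL(X)\cap\SL(Y)$ contains a hyperbolic element, so the two trace fields agree. By (\ref{equiv}), $\rho_X$ and $\rho_Y$ have the same character on $\Gamma'$. Being absolutely irreducible, they are conjugate by a real matrix of determinant $\pm1$. A matrix of determinant $-1$ would reverse the sign of $b$ in Lemma \ref{basic}(i). So we may choose symplectic bases in which $\rho_X=\rho_Y$ on $\Gamma'$.

Consider the function
\[w=\frac{|f_X-f_Y|^2}{\im f_X\,\im f_Y},\]
which is $\Gamma'$-invariant by (\ref{equiv}). It is subharmonic, because $\log|f_X-f_Y|$, $-\log\im f_X$ and $-\log\im f_Y$ are. By Lemma \ref{basic}(i), it tends to zero at every cusp of $\Gamma'$. The maximum principle gives $w=0$.
\end{proof}

\subsection{Separating points}

In the coordinates $(\alpha,\beta)$, the tangent space of $\cM_1$ splits as
\begin{equation}\label{split}
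T_X\cM_1=\mathfrak{sl}_2\R\cdot X\ \oplus\ (V_X\times V_X).
\end{equation}
Suppose that $X$ is a non-arithmetic lattice surface. Then a finite index subgroup of $\SL(X)$ acts on this space, by the adjoint representation on the first summand and by the tensor product of $\rho_X$ with the standard representation on the second. By Lemma \ref{basic}(iii), both summands are absolutely irreducible. They are not isomorphic, having dimensions three and four.

Call $X\in\cM_1^\circ$ \textit{regular} if the differentials of the functions $Y\mapsto h(gY)$, $g\in G$, span the cotangent space at $X$.

\begin{prop}\label{regular}
The regular points of a host form an open set of full measure. Each has a neighborhood on which $\Phi$ is injective.
\end{prop}
\begin{proof}
The second statement follows from the inverse function theorem. The set of regular points is open and $G$-invariant, so by ergodicity it suffices to show that it is non-empty.

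Suppose that it is empty, and let $GX\subset\cM_1^\circ$ be a non-arithmetic orbit. The common kernel of the differentials at $X$ is non-zero and is invariant under the stabilizer of $X$. It therefore contains one of the two summands of (\ref{split}). It does not contain the first, since $h$ would then be constant on $GX$, contrary to Lemma \ref{basic}(ii). Hence $dh$ vanishes on $V_X\times V_X$. Non-arithmetic orbits are dense in $\cM_1$ by Lemma \ref{equi}, so the same holds at every point of $\cM_1^\circ$.

Now fix $\alpha$, and restrict $h$ locally to the three-dimensional affine space $\{\beta\in U\ |\ \langle\alpha,\beta\rangle=1\}$. The one-form $\theta=\langle\beta,d\beta\rangle$ on this space has kernel $V_X$, on which $d\theta$ is non-degenerate. So $\theta\wedge d\theta$ vanishes nowhere. We have $dh=u\theta$ for some function $u$, and
\[0=\theta\wedge d(u\theta)=u\,\theta\wedge d\theta.\]
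Thus $u=0$. In particular, $h$ is invariant under the shears $\beta\mapsto\beta+s\alpha$. By symmetry it is also invariant under $\alpha\mapsto\alpha+s\beta$. These shears generate $G$, which again contradicts Lemma \ref{basic}(ii).
\end{proof}

\section{Uniform finiteness and joint deformations}\label{finiteness}

\subsection{Counting surfaces in a commensurability class}

For a lattice surface $X$, let $\mu_X$ be the invariant probability measure on $GX$.

\begin{proof}[Proof of Theorem \ref{uniform}]
By Theorem \ref{efw}, finitely many hosts contain all but finitely many of the non-arithmetic orbits in $\cH_1$. For each of these hosts $\cM$, use Proposition \ref{regular} to choose a non-empty open set $\cU_\cM\subset\cM_1^\circ$ on which $\Phi$ is injective. Set $\varepsilon_\cM=\mu_\cM(\cU_\cM)/2>0$. Call a non-arithmetic orbit $GX$ \textit{good for $\cM$} if it lies in $\cM_1^\circ$ and $\mu_X(\cU_\cM)\ge\varepsilon_\cM$. By Lemma \ref{equi}, only finitely many non-arithmetic orbits are good for none of these hosts. Call them \textit{exceptional}. None of these choices involves $\Gamma$.

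Let $\Gamma_0$ be the commensurator of $\Gamma$, and let $\mathcal S$ be the set of surfaces in $\cH_1$ whose Veech group is commensurable with $\Gamma$. The lattice $\Gamma_0$ acts on $\mathcal S$, and the orbit of $X$ has $[\Gamma_0:\SL(X)]$ elements.

Let $S\subset\mathcal S$ be a finite union of $\Gamma_0$-orbits, consisting of surfaces whose $G$-orbits are good for $\cM$. For every $g\in G$, the map $\Phi$ is constant on $gS$ by Proposition \ref{same}. Hence $gS$ contains at most one point of $\cU_\cM$. Integrating against the invariant probability measure on $G/\Gamma_0$ gives
\[1\ \ge\ \int_{G/\Gamma_0}\#(gS\cap\cU_\cM)\,dg\ =\ \sum_{X\in S}\mu_X(\cU_\cM)\ \ge\ \varepsilon_\cM\,\#S.\]
So at most $1/\varepsilon_\cM$ elements of $\mathcal S$ lie on orbits that are good for $\cM$.

Finally, if $X$ and $gX$ both belong to $\mathcal S$, then $g$ commensurates $\Gamma$ and so lies in $\Gamma_0$. An exceptional orbit $GX$ thus contributes either nothing to $\mathcal S$, or the index of $\SL(X)$ in its commensurator. This index depends only on the orbit. We take for $C$ the sum of these finitely many indices and of the numbers $1/\varepsilon_\cM$.
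\end{proof}

\begin{proof}[Proof of Corollary \ref{index}]
With the notation above, $[\Gamma_0:\SL(X)]\le\#\mathcal S\le C$. If $\Gamma$ has covolume at most $v$, then so does $\Gamma_0$, and $\SL(X)$ has covolume at most $Cv$. A stratum contains only finitely many closed orbits of bounded covolume (\cite{SW}). Triangle groups have bounded covolume.
\end{proof}

\begin{remark}
Given $C$, the surfaces in Theorem \ref{uniform} are obtained by applying the algorithm of \cite{Sa} to the finitely many subgroups of $\Gamma_0$ of index at most $C$.
\end{remark}

\subsection{Commensurable surfaces deform together}

\begin{defn}\label{together}
Two surfaces $X$ and $Y$ \textit{deform together} if they lie in hosts $\cM$ and $\cM'$, with associated spaces $U$ and $U'$, and there is a real linear symplectic isomorphism $A:U\to U'$ such that
\begin{enumerate}
\item[(i)] the map $(\alpha,\beta)\mapsto(A\alpha,A\beta)$ takes $X$ to $Y$, and so identifies a neighborhood of $X$ in $\cM$ with a neighborhood of $Y$ in $\cM'$, and
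\item[(ii)] $A$ preserves the Hodge decompositions at all corresponding points of these neighborhoods.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem \ref{structure}]
Suppose that $(X_n,Y_n)$ are counterexamples lying in distinct diagonal orbits. By Theorem \ref{uniform}, each closed orbit occurs only finitely often among the $GX_n$ and among the $GY_n$. After passing to a subsequence, we may assume that the $GX_n$ are distinct orbits in $\cM_1^\circ$ and the $GY_n$ are distinct orbits in $(\cM_1')^\circ$, for fixed hosts $\cM$ and $\cM'$.

Lift each pair to the manifold covers of the two strata. Its diagonal orbit is closed and carries an invariant probability measure $\lambda_n$. By Lemma \ref{equi}, a subsequence of the $\lambda_n$ converges to a probability measure $\lambda$ whose two marginals are absolutely continuous. By Proposition \ref{same}, the $\lambda_n$ and $\lambda$ are concentrated on the $G$-invariant set
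\[Z=\{(x,y)\ |\ \Phi(x)=\Phi(y)\},\]
which is closed in the product of the two loci on which $\Phi$ is defined. By Proposition \ref{regular}, the support of $\lambda$ contains a pair $(x_0,y_0)$ of regular points.

We first show that $Z$ is a graph near $(x_0,y_0)$. Choose a finite set $F\subset G$ such that $\Phi_F:x\mapsto(h(gx))_{g\in F}$ is an immersion at both $x_0$ and $y_0$. It maps small connected neighborhoods $\cU\ni x_0$ and $\cU'\ni y_0$ onto seven-dimensional analytic submanifolds of $\R^F$. However small the neighborhoods are, $\lambda(\cU\times\cU')>0$, so these submanifolds meet in a set of positive measure. They therefore have the same germ at $\Phi_F(x_0)$. After shrinking, we obtain an analytic diffeomorphism $\Psi=\Phi_F^{-1}\circ\Phi_F:\cU\to\cU'$ whose graph contains $Z\cap(\cU\times\cU')$. For each $g\in G$, the analytic function $h(gx)-h(g\Psi(x))$ vanishes on a set of positive measure, and hence identically. So the graph equals $Z\cap(\cU\times\cU')$. In particular, $\Psi$ is locally $G$-equivariant. Extend it to the cone over $\cU$ by $\Psi(tx)=t\Psi(x)$ for $t>0$.

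Next we compute the derivative of $\Psi$ at a point $(x,y)=(gX_n,gY_n)$ of $\cU\times\cU'$. The stabilizer of $(x,y)$ is a lattice which preserves the germ of $Z$, so $d\Psi_x$ intertwines its actions on the two tangent spaces. Let $J:V_x\to V_y$ match the bases given by Proposition \ref{same}. Then $J$ intertwines $\rho_x$ with $\rho_y$ and takes $L_x$ to $L_y$. By Schur's lemma, $d\Psi_x$ acts on $V_x\times V_x$ as $cJ\times cJ$ for some real $c\ne0$. By equivariance and homogeneity, it sends $\xi\cdot x$ to $\xi\cdot y$ for $\xi\in\mathfrak{gl}_2\R$. Hence
\[d\Psi_x=A_x\times A_x,\]
where $A_x:U\to U'$ takes the classes $\alpha,\beta$ of $x$ to those of $y$ and equals $cJ$ on $V_x$. This map $A_x$ is real and preserves the Hodge decompositions.

The existence of a real, Hodge-preserving map $A_x$ with $d\Psi_x=A_x\times A_x$ is an analytic condition on $x$. The closure of the set of points $gX_n$ just considered has positive measure, since it contains the projection of $\operatorname{supp}\lambda\cap(\cU\times\cU')$. So the condition holds throughout $\cU$, and hence on the cone. Thus $\Psi$ is a holomorphic map whose Jacobian matrix is real. It follows that $A_x=A$ is constant and, by homogeneity, that $\Psi(\alpha,\beta)=(A\alpha,A\beta)$. Since $\Psi$ preserves area, $A$ is symplectic.

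For large $n$, some $(gX_n,gY_n)$ lies in $\cU\times\cU'$, and this pair deforms together. Applying $g^{-1}$, we claim that so does $(X_n,Y_n)$. Condition (i) is clear. For (ii), note that if $\Psi(x)=y$, then $A$ preserves the Hodge decompositions at $(g'x,g'y)$ for all $g'$ near the identity, and so for all $g'\in G$ by analytic continuation along the two orbits. This contradicts the choice of $(X_n,Y_n)$.
\end{proof}

\section{Genus two and the Prym locus}\label{two}

\subsection{Rigidity in $\cH(2)$}

The stratum $\cH(2)$ is itself a host (\cite{Mc1}). Theorem \ref{examples}(a) follows from Theorem \ref{structure} and the next proposition. For its last sentence, note that if $g$ commensurates $\SL(X)$, then $\SL(gX)$ is commensurable with $\SL(X)$, and so $gX=X$.

\begin{prop}
If $X,Y\in\cH_1(2)$ deform together, then $X=Y$.
\end{prop}
\begin{proof}
Integral symplectic bases of cohomology identify the map $A$ of Definition \ref{together} with an element of $\Sp_4\R$. This group acts on the Siegel space $\mathfrak H_2$ and on the Hodge bundle over it. The forms with a double zero on a genus two curve make up six lines $\ell_m$, indexed by the odd theta characteristics $m$. Each $\ell_m$ is spanned by a holomorphic section over $\mathfrak H_2$, the gradient at the origin of the theta function with characteristic $m$. The group $\Sp_4\Z$ permutes the $\ell_m$ transitively.

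The period map $\cH(2)\to\mathfrak H_2$ is open in local charts. So $A$ carries some $\ell_m$ to some $\ell_{m'}$ over an open set, and hence wherever they are defined. Changing one of the integral bases, we may assume that $m=m'$.

Let $\Lambda\le\Sp_4\R$ be the closed subgroup preserving $\ell_m$. It contains $A$, and it contains the stabilizer $\Gamma_m$ of $m$ in $\Sp_4\Z$. Since $\Gamma_m$ is Zariski dense, the Lie algebra of $\Lambda$ is an ideal. Also $\Lambda\ne\Sp_4\R$, because the stabilizer $\mathrm U(2)$ of a point of $\mathfrak H_2$ fixes no line in the fiber. Hence $\Lambda$ is discrete and contains $\Gamma_m$ with finite index. Conjugation by an element of $\Lambda$ therefore preserves the $\Q$-span of a finite index subgroup of $\Gamma_m$, which is $M_4(\Q)$. By the Skolem--Noether theorem, $\Lambda$ consists of real multiples of rational matrices.

The group $\Gamma_m$ acts irreducibly on $(\Z/p)^4$ for every prime $p$. Indeed, for odd $p$ it maps onto $\Sp_4(\Z/p)$, and for $p=2$ it acts as the symmetric group $S_5$ on the even subsets of five points. So the only $\Gamma_m$-invariant lattices in $\Q^4$ are the multiples of $\Z^4$. The normal subgroup $\Lambda\cap\Sp_4\Q$ of $\Lambda$ contains $\Gamma_m$ with finite index, so it preserves some lattice. Its invariant lattices are thus exactly the multiples of $\Z^4$. It follows that every element of $\Lambda$ sends $\Z^4$ to a real multiple of itself, and so lies in $\Sp_4\Z$.

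Therefore $A$ is an isomorphism of principally polarized Jacobians which matches the two one-forms. By Torelli's theorem, and since the hyperelliptic involution negates every form, $X=Y$.
\end{proof}

\subsection{A duality in $\cH(4)$}

The \textit{Prym locus} $\mathcal P\subset\cH(4)$ consists of the surfaces with an involution $\iota$ such that $\iota^*\omega=-\omega$ and $X/\iota$ has genus one. It is a host, and its non-arithmetic lattice surfaces are primitive (\cite{Mc2}). We apply the classical bigonal construction (\cite{Pa}, \cite{Ba}) and observe that it commutes with $\GL_2^+\R$.

\begin{proof}[Proof of Theorem \ref{examples}(b)]
A surface in $\cH(4)$ has no non-trivial translations, because a cyclic cover cannot be totally branched over one point and unbranched elsewhere. So $\iota$ is unique, and $X$ is not hyperelliptic. Hence there are functions $y$ and $x$ whose only poles are at the zero of $\omega$, of orders three and four. We may take $y$ odd and $x$ even under $\iota$. After scaling, the surface is
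\[y^4+2p(x)y^2+q(x)=0,\qquad\omega=\frac{dx}{y(y^2+p)},\qquad\deg p\le1,\quad\deg q=3.\]
This curve is smooth exactly when $q$ and $p^2-q$ both have simple roots, and every such pair $(p,q)$ gives a point of $\mathcal P$. The coordinates are unique up to the substitutions $(x,y)\mapsto(c^3x+b,cy)$.

Define $D(X)$ by replacing $(p,q)$ with $(2p,\,4(p^2-q))$. This operation preserves the smoothness condition and is compatible with the substitutions. Applying it twice gives $(4p,16q)$, which is $X$ with its form divided by $8$. So $D$ is a holomorphic bijection of $\mathcal P$.

Consider the curve
\[y_1^2+y_2^2=-2p(x),\qquad(y_1y_2)^2=q(x).\]
It maps to $X$ in two ways, by $\pi_j=(x,y_j)$. Setting $v=y_1+y_2$, we have $(v^2+2p)^2=4q$, so it also maps to $D(X)$ by $\pi=(x,v)$. The form on $D(X)$ is $\omega'=dx/(v(v^2+2p))$. Since $y_1^2+p=(y_1^2-y_2^2)/2$,
\[\pi_1^*\omega+\pi_2^*\omega=\frac{2\,dx}{y_1^2-y_2^2}\left(\frac1{y_1}-\frac1{y_2}\right)=-\frac{2\,dx}{v\,y_1y_2}=-4\,\pi^*\omega'.\]
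Thus $[\omega']$ is the image of $[\omega]$ under a rational multiple of the map $\pi_*(\pi_1^*+\pi_2^*)$ on cohomology. This map is rational, and it is locally constant on a dense open subset of $\mathcal P$. So $D$ is given in period coordinates by real linear maps, and therefore commutes with the connected group $\GL_2^+\R$.

Let $X^\vee$ be $D(X)$ rescaled to area one. Then $X\mapsto X^\vee$ is a $G$-equivariant bijection of $\mathcal P_1$, so $\SL(X^\vee)=\SL(X)$. The quotients of $X$ and $X^\vee$ by their involutions are the elliptic curves $u^2=p^2-q$ and $u^2=q$. These are not isomorphic when $q=x^3-x$ and $p$ is a small non-zero constant. So the invariant set $\{X=X^\vee\}$ is a proper closed subset of $\mathcal P_1$. By Lemma \ref{equi}, it contains only finitely many closed orbits.
\end{proof}

\section{Lattices with one cusp in all genera}\label{cusp}

Fix a lattice $\Gamma$ with one cusp and a surface $X$ with $\Gamma\le\SL(X)$. Suppose that the singularities $p_1,\dots,p_\kappa$ of $X$ have pairwise distinct cone angles $2\pi N_1,\dots,2\pi N_\kappa$, where $N_j\ge1$. Then every affine automorphism fixes every $p_j$.

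Given integers $r_1,\dots,r_\kappa$, let $R$ be the permutation of the separatrices which rotates those at $p_j$ through the angle $2\pi r_j$. It commutes with the action of every orientation-preserving affine automorphism. If an affine automorphism has unipotent derivative fixing a direction $\xi$, then it acts on the separatrices parallel to $\xi$ as such a rotation.

The following lemma uses the idea, from \cite{ESS} and \S6 of \cite{Sa}, that a symmetry of the set of saddle connections which respects their pairing comes from a symmetry of the surface.

\begin{lem}\label{rotation}
Let $\phi$ be an affine automorphism whose derivative is a non-trivial unipotent element of $\Gamma$ fixing $\xi$. Suppose that $\phi$ acts on the separatrices parallel to $\xi$ as $R$. Then some translation automorphism of $X$ acts on all separatrices as $R$.
\end{lem}
\begin{proof}
Every saddle connection direction on a lattice surface is a cusp of the Veech group (\cite{Ve}), and hence of $\Gamma$. So each oriented saddle connection $s$ is parallel to $\gamma\xi$ for some $\gamma\in\Gamma$. Let $\psi$ have derivative $\gamma$. Then $\psi\phi\psi^{-1}$ acts as $R$ on the separatrices parallel to $s$, and it preserves their lengths. Therefore $R(s)$ is a saddle connection with the same holonomy as $s$, and $R(s')=R(s)'$, where the prime reverses orientation.

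Triangulate $X$ by saddle connections. Let $\Delta$ be a triangle with sides $a$ and $c$ leaving a vertex, and let $b$ be the third side, starting at the end of $a$. Since $R$ preserves the lengths of separatrices, the sector between $R(a)$ and $R(c)$ sweeps out an immersed translate of $\Delta$ with no singularities other than its vertices. Its third side makes the same angle with $R(a)'=R(a')$ as $b$ makes with $a'$, so it is $R(b)$. These maps on the triangles agree along common edges and define a local translation $X\to X$ which induces $R$. The same construction for $R^{-1}$ gives its inverse.
\end{proof}

We now define the constant in the genus bound. Since $\Gamma$ has one cusp, its unipotent elements vanish in $H_1(\Gamma,\Q)$. So some non-trivial unipotent $T\in\Gamma$ is a product of commutators $\prod[a_k,b_k]$ in $\Gamma$. In the universal cover $\widetilde G$, let $z$ be the rotation through $2\pi$, and let $\widetilde T$ be the lift of $T$ along its one-parameter subgroup. Then
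\[\prod[\tilde a_k,\tilde b_k]=\widetilde Tz^{\nu}\]
for some integer $\nu$, a relative Euler number. If $T$ winds $m$ times around the cusp, then the Gauss--Bonnet formula gives $|\nu|=m\cdot\mathrm{area}(\Gamma\backslash\HH)/4\pi$ (see, for instance, \cite{BIW}). In particular $\nu\ne0$. For $\SL_2\Z$ one may take $m=12$, and then $|\nu|=1$.

\begin{prop}\label{bound}
Let $g$ be the genus of $X$, and let $s(\nu)$ be the sum of the positive divisors of $\nu$. Then $2g-2+\kappa\le s(\nu)^2$.
\end{prop}
\begin{proof}
An affine automorphism acts on the circle of directions at $p_j$ by an element of $\widetilde G/\langle z^{N_j}\rangle$ lifting its derivative. Choose affine automorphisms with derivatives $a_k$ and $b_k$. The product of their commutators acts at every $p_j$ as $\widetilde Tz^\nu$. By Lemma \ref{rotation}, there is a translation $t$ which rotates every $p_j$ through $2\pi\nu$.

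Let $n$ be the order of $t$, and set $g_j=\gcd(N_j,\nu)$. A translation which fixes a separatrix or a regular point is the identity. Hence $N_j=ng_j$ for every $j$, and the $g_j$ are distinct divisors of $\nu$. Moreover, the cyclic cover $X\to X/\langle t\rangle$ is branched only at the $p_j$. Its local monodromy at $p_j$ is the power $t^{k_j}$ which rotates through $2\pi g_j$, so $k_j\nu\equiv g_j\pmod n$. The local monodromies of an abelian cover sum to zero, so $n$ divides $\sum g_j$. Therefore
\[2g-2+\kappa=\sum_jN_j=n\sum_jg_j\le s(\nu)^2.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{onecusp}]
Proposition \ref{bound} leaves finitely many strata. Only finitely many lattices contain $\Gamma$, and each is the Veech group of finitely many unit-area surfaces in each stratum (\cite{SW}; Theorem 1.2 of \cite{Sa}). This proves the first statement.

Now let $\Gamma$ be generated by $S=(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix})$ and $T_q=(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix})$, where $\lambda=2\cos(\pi/q)$ and $q$ is odd. Compose an affine automorphism of derivative $T_q$ with the inverse of the translation given by Lemma \ref{rotation}. The result fixes every horizontal separatrix. So each horizontal cylinder, of height $h_j$ and circumference $w_j$, satisfies $\lambda h_j=n_jw_j$ for a positive integer $n_j$. By means of $S$, the same holds for the vertical cylinders.

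We conclude as in Leininger's analysis of pairs of multitwists (\cite{Le}). Let $(I_{jk})$ be the symmetric matrix of intersection numbers of all horizontal and vertical core curves, so that $w_j=\sum_kI_{jk}h_k$. The non-negative integer matrix $B=(n_jI_{jk})$ is irreducible with zero diagonal, and it has the positive eigenvector $(h_j)$ with eigenvalue $\lambda<2$. Hence $2-B$ is a Cartan matrix of finite type (\cite{Ka}, Chapter 4), and its Coxeter number is $q$. The only finite type with odd Coxeter number $q$ is $A_{q-1}$.

Thus $X$ is a staircase of $q-2$ rectangles, whose sides are determined up to scale by the positive eigenvector. The path $A_{q-1}$ has an even number of vertices, so its flip exchanges the two possible choices of horizontal cylinders. Hence $X$ is unique. The double regular $q$-gon has one singularity and has Veech group conjugate to $\Gamma$ (\cite{Ve}), so $X$ exists and is affinely equivalent to it.
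\end{proof}

\begin{remark}
The hypothesis on the cusps cannot be dropped. The staircase of $2g-1$ unit squares lies in $\cH(2g-2)$, and for every $g\ge2$ its Veech group is the subgroup of index three in $\SL_2\Z$ generated by $S$ and $(\begin{smallmatrix}1&2\\0&1\end{smallmatrix})$, which has two cusps (\cite{Sch}).
\end{remark}

\end{document}
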